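\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\id{\mathrm{id}}
\newcommand\res{\operatorname{res}}
\newcommand\dfn{\bf}

\begin{document}
\pagestyle{plain}

\title{What descent-cycling can and cannot solve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson derived Monk's rule from two local rules of Schubert calculus,
descent-cycling and dc-triviality. We derive the Pieri rule from them,
and show that rows and columns are the only Schur shapes whose products
they determine. For every semisimple group they also account for every
Levi-movable intersection number equal to $1$, including every
Littlewood-Richardson coefficient equal to $1$. A $GL_n$ problem has
intersection number $1$ exactly when it is solved by lattice words in
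the three given flags. Such a problem can nevertheless resist
descent-cycling, even after arbitrarily many stabilizations.
This settles several questions from Knutson's paper.
\end{abstract}

\maketitle

\section{Background and statement of results}\label{sec:intro}

Let $G$ be a complex semisimple group with opposed Borel subgroups
$B,B_-$, Weyl group $W$, and long element $w_0$. Write $S_u$ for the
class of $\overline{B_-uB/B}$, which has codimension $l(u)$.
A {\dfn Schubert problem} is a triple $t=(u,v,w)\in W^3$ of total length
$\dim G/B$. Its intersection number is $c_t=\int_{G/B}S_uS_vS_w$.

For a simple reflection $s$, say that $u$ {\dfn descends} at $s$ if
$us<u$, and {\dfn ascends} otherwise. Call $s$ {\dfn free} for a triple
if all three arguments ascend there. Knutson \cite{K}
proved the following.\footnote{We follow the arXiv version of \cite{K}.
The journal version carries an addendum, which we have not seen.}
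\begin{itemize}
\item A Schubert problem with a free $s$ has $c=0$. It is called
  {\dfn dc-trivial}.
\item If $s$ is free for a triple $(u,v,w)$ of total length
  $\dim G/B-1$, then $(us,v,w)$, $(u,vs,w)$ and $(u,v,ws)$ have the
  same intersection number.
\end{itemize}
Passing from one of these three problems to another is {\dfn cycling}
the descent at $s$. These moves generate {\dfn dc-equivalence}.
A problem dc-equivalent to $(\id,\id,w_0)$ is {\dfn dc-easy}, and has
$c=1$. We call a problem {\dfn dc-solvable} if it is dc-easy or
dc-equivalent to a dc-trivial one.

When $W=S_n$ we speak of descents at {\dfn places} $1,\dots,n-1$.
A permutation $\rho$ whose only descent is at $k$ is {\dfn Grassmannian},
and its {\dfn shape} is the partition $\lambda_i=\rho(k+1-i)-(k+1-i)$.
Theorem 1 of \cite{K} says that Monk's rule, which is the case
$\lambda=(1)$, follows from the two rules above. Knutson asked whether
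the Pieri rule \cite{S} does too. It does, and no further shape can be added.

\begin{Theorem}\label{thm:pieri}
Let $\lambda$ be a nonempty partition. The following are equivalent.
\begin{enumerate}
\item[(a)] $\lambda$ is a single row or a single column.
\item[(b)] For all $n$, every $GL_n$ Schubert problem having a
  Grassmannian argument of shape $\lambda$ is dc-solvable.
\end{enumerate}
\end{Theorem}

So a function on Schubert problems that is invariant under cycling,
zero on dc-trivial problems, and $1$ on $(\id,\id,w_0)$ must obey
the Pieri rule.

Our second theorem holds in all types. It uses the Levi-movability
of Belkale and Kumar \cite{BK}, recalled in section \ref{sec:levi}.

\begin{Theorem}\label{thm:levi}
Let $P\supseteq B$ be a parabolic subgroup of $G$. Every Levi-movable
problem on $G/P$ with intersection number $1$ lifts to a dc-easy problem
on $G/B$. In particular, a problem lifted from a Grassmannian, or from any
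cominuscule $G/P$, is dc-easy if and only if $c=1$.
\end{Theorem}

The last two theorems concern $GL_n$. A problem is
{\dfn partially synthetic} if there are words in $+$, $\cap$ and the
subspaces of three flags which, for generic flags, evaluate to a flag
solving the problem. Knutson asked whether $c=1$ implies this.

\begin{Theorem}\label{thm:synth}
A $GL_n$ Schubert problem is partially synthetic if and only if $c=1$.
\end{Theorem}

Haiman's {\dfn stabilization} sends a problem $t=(u,v,w)$ for $S_n$ to the
problem $t^+$ for $S_{n+1}$ obtained as follows. Append $n+1$ to $u$ and to $v$.
Add $1$ to each entry of $w$, and then append $1$.\footnote{In \cite{K} the $1$
is written at the front of $w$. It must go at the end for the
lengths to add up.}
A problem is {\dfn stably dc-easy} if some iterated stabilization of it is
dc-easy. The final question of \cite{K} is whether partially synthetic
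problems are stably dc-easy. By Theorem \ref{thm:synth}, this asks whether
stable descent-cycling explains every $c=1$.

Knutson also asked whether stabilization can join distinct
dc-equivalence classes. In particular he asked whether it can make
dc-solvable the ``rogue'' problem $(231645,231645,326154)$, which has $c=0$.

\begin{Theorem}\label{thm:stable}
\begin{enumerate}
\item[(a)] The problem $(143256,216543,321645)$ has $c=1$ and is not
  stably dc-easy.
\item[(b)] If $\lambda$ is neither a row nor a column, then some problem
  with a Grassmannian argument of shape $\lambda$ has $c\in\{1,2\}$ and is
  not stably dc-easy. Unless $\lambda$ is a staircase $(m,m-1,\dots,1)$,
  there is such a problem with $c=1$.
\item[(c)] No iterated stabilization of the rogue problem is dc-solvable.
\item[(d)] The problems $(123,132,231)$ and $(123,312,213)$ are not
  dc-equivalent, but their second stabilizations are.
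\end{enumerate}
\end{Theorem}

Part (a) is as small as possible, since all problems with $n\le5$ are
dc-solvable \cite[Fact 2]{K}. It also shows that Levi-movability cannot be
omitted from Theorem \ref{thm:levi}.

The closest earlier result we know is that of Bercovici, Collins, Dykema,
Li and Timotin \cite{BCDLT} (see also \cite{BLT}), who solve
{\em Grassmannian} problems with $c=1$ by lattice words. Every dc-easy problem is
solved by lattice words \cite{K}, so Theorem \ref{thm:levi} sharpens that
statement and carries it to other $G/P$. Theorem \ref{thm:synth} extends it to
all flag problems. (Their words also work in finite von Neumann factors,
which we do not claim for ours.) Descent-cycling is compared with other
vanishing tests in \cite{AB,SY}.

Section \ref{sec:pieri} treats the Pieri rule. Section \ref{sec:levi}
proves Theorem \ref{thm:levi} by walking along the facets of the
tensor cone. Section \ref{sec:stable} constructs an invariant of stable
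dc-equivalence and proves Theorem \ref{thm:stable}. There we also confirm the
guess in \cite{K} that almost all problems are dc-trivial.
Section \ref{sec:synth} proves Theorem \ref{thm:synth} and lists what
remains open.

We use the following geometric notation for $GL_n$. A flag $F$ is in
{\dfn position} $u$ to a flag $A$ if
$$\dim(F_i\cap A_j)=\#\{a\le i: u(a)>n-j\}\qquad\text{for all }i,j.$$
For any triple $t=(u,v,w)$, let $X_t$ be the variety of quadruples of flags
$(F,A,B,C)$ with $F$ in positions $u,v,w$ to $A,B,C$. It is a bundle over
the flag manifold whose fiber is a product of Schubert cells, so it is irreducible.
If $t$ is a Schubert problem, then $\dim X_t=3\binom n2$, and by Kleiman
transversality $X_t$ has $c_t$ points over a generic $(A,B,C)$.

\section{The Pieri rule}\label{sec:pieri}

The first lemma is essentially in \cite{K}, and holds for any $G$.

\begin{Lemma}\label{lem:id}
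A Schubert problem with an argument equal to $\id$ is dc-solvable.
\end{Lemma}

\begin{proof}
Consider $(u,\id,w)$. If $w\ne w_0$, choose an ascent $s$ of $w$.
Either $s$ is free, or $u$ descends at $s$ and we cycle that descent into
$w$. Repeating, we reach a dc-trivial problem or $(\id,\id,w_0)$.
The case $(\id,v,w)$ is the same. Given $(u,v,\id)$, the same
procedure leads to a dc-trivial problem or to $(\id,w_0,\id)$, which has
already been treated.
\end{proof}

In particular, being dc-easy or dc-solvable does not depend on the order of
the arguments. The next lemma adapts Knutson's proof of Monk's rule, which
also works by bringing two positions together.

\begin{Lemma}\label{lem:peel}
Let $(\pi,\rho,\sigma)$ be a $GL_n$ Schubert problem in which the only descent
of $\rho$ is at $k$. Then it is dc-equivalent either to a dc-trivial problem
or to a problem whose second argument is $\rho s_k$.
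\end{Lemma}

\begin{proof}
Consider all the problems reachable by cycling between the first and third
arguments at places other than $k$. Assume that none is dc-trivial. Each of them
has $l(\pi)+l(\sigma)<\binom n2$, so it has positions $a<b$ with
$$\pi(a)<\pi(b),\qquad \sigma(a)<\sigma(b).$$
Choose the problem and the pair to minimize $b-a$.

Suppose $b-a\ge2$ and $a\ne k$. Since $a$ is not free, $\pi$ or $\sigma$
descends at $a$. If both do, then $(a+1,b)$ is a closer pair. If only one does,
cycle its descent into the other. This swaps positions $a,a+1$ in both
permutations, and again $(a+1,b)$ is a closer pair. If $b-a\ge2$ and $a=k$,
then $b-1\ne k$, and the same argument at the place $b-1$ produces
the closer pair $(a,b-1)$.

So $b=a+1$. Since $a$ is not free, we have $a=k$. Now $\rho$ is the only
argument descending at $k$, and we cycle that descent into $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieri}]
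Let $\rho$ have its descent at $k$, and let $m\geq 2$. If $\rho$ has shape $(m)$,
then $\rho s_k$ is Grassmannian of shape $(m-1)$, with its descent at $k+1$.
If $\rho$ has shape $(1^m)$, then $\rho s_k$ is Grassmannian of shape
$(1^{m-1})$, with its descent at $k-1$. If $\rho$ has shape $(1)$, then
$\rho s_k=\id$. So (a) implies (b) by Lemmata \ref{lem:id} and \ref{lem:peel}
and induction on $l(\rho)$.

The converse follows from Theorem \ref{thm:stable}(b), because a problem with
$c\neq0$ that is not dc-easy is not dc-solvable.
\end{proof}

\section{Levi-movable problems}\label{sec:levi}

For a parabolic $P\supseteq B$, let $W_P$ be its Weyl group, $w_P$ the long
element of $W_P$, and $W^P$ the set of minimal representatives of $W/W_P$.
A {\dfn problem on $G/P$} is a triple $(u,v,w)\in(W^P)^3$ of total length
$\dim G/P$. Its {\dfn lift} is the Schubert problem $(u,v,ww_P)$, which
has the same intersection number.

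The shifted cells $u^{-1}B_-uP/P$, $v^{-1}B_-vP/P$ and $w^{-1}B_-wP/P$ all contain
the base point of $G/P$. The problem is {\dfn Levi-movable} if
generic translates of them by the Levi subgroup of $P$ meet transversally at
that point. For cominuscule $G/P$ this holds whenever $c\ne0$ \cite{BK}.
Call a problem {\dfn tight} if it is Levi-movable and has $c=1$.

We need two known results. For $P\subseteq Q$, factor $u\in W^P$ as
$u=u'u''$ with $u'\in W^Q$ and $u''\in W_Q$. Call $(u',v',w')$ the
{\dfn projection} of $(u,v,w)$ to $G/Q$.

\begin{Fact}[Richmond \cite{Ri}, Ressayre \cite{R3}]\label{fact:mult}
Let $L$ be the Levi subgroup of $Q$. If $(u,v,w)$ is a Levi-movable problem on
$G/P$, then $(u',v',w')$ and $(u'',v'',w'')$ are Levi-movable problems on
$G/Q$ and $L/(L\cap P)$. The intersection number of $(u,v,w)$ is the
product of theirs.
\end{Fact}

The {\dfn tensor cone} $\mathcal C$ is the real cone generated by the triples of
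dominant weights $(\lambda,\mu,\nu)$ with
$(V_\lambda\otimes V_\mu\otimes V_\nu)^G\ne0$. It is polyhedral and
pointed, and has nonempty interior. A face is {\dfn regular} if it contains a
triple of strictly dominant weights. Write $\omega_p$ and $x_p$ for the
fundamental weights and coweights.

\begin{Fact}[Belkale-Kumar \cite{BK}, Ressayre \cite{R1,R2}]\label{fact:faces}
The regular faces of $\mathcal C$ are in bijection with the tight problems on the
various $G/P$. The face of a problem on $G/P$ lies in the face of a problem on
$G/Q$ if and only if $P\subseteq Q$ and the second problem is the projection of
the first. The regular facets correspond to maximal $P$. If $P$ omits the
$p$th simple root, the facet of $(u,v,w)$ is given by the inequality
$$\big\langle (w_0u)^{-1}\lambda+(w_0v)^{-1}\mu+(w_0w)^{-1}\nu,\ x_p\big\rangle\le0.$$
\end{Fact}

Say that a facet is {\dfn visible} from a point $z$ if $z$ violates its inequality.

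\begin{Lemma}\label{lem:visible}
Let $z$ be a triple of dominant weights. Any two facets of $\mathcal C$ visible
from $z$ are joined by a chain of visible facets in which consecutive ones
meet in a regular face.
\end{Lemma}

\begin{proof}
The cone of linear functionals that are nonnegative on $\mathcal C$ is the cone
over a polytope. The vertices of this polytope are the facets of $\mathcal C$, and
its edges are the faces of codimension two. The visible facets are the vertices
at which evaluation at $z$ is negative. These span a connected subgraph,
because a decreasing edge path leads from any vertex to the face
where the evaluation is minimal, and the graph of that face is connected.

Take an edge joining two visible vertices $\phi,\phi'$, and suppose that the
corresponding face of $\mathcal C$ is not regular. By convexity it lies in a
single wall of the dominant chamber. The functional defining this wall is then a
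nonzero, nonnegative combination of $\phi$ and $\phi'$. So it is negative at $z$,
although $z$ is dominant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
We use induction on the rank of $G$. If $P=G$ the lift is $(\id,\id,w_0)$.
This case includes rank zero.

Let $(u,v,w)$ be tight on $G/P$, and let $P\subseteq Q\ne G$. By
Fact \ref{fact:mult} and induction, $(u'',v'',w''w_P)$ is dc-easy in $W_Q$.
For $x\in W_Q$ and a simple reflection $s\in W_Q$, the element $u'x$
descends at $s$ if and only if $x$ does. So the same sequence of cyclings
takes $(u,v,ww_P)$ to $(u',v',w'w_Q)$. By Fact \ref{fact:faces},
this says that
\begin{center}
{\em nested proper regular faces of $\mathcal C$ have dc-equivalent lifts.}
\end{center}
It therefore suffices to treat a regular facet $\mathcal F$.

The functional defining $\mathcal F$ is nonzero and vanishes at an interior point
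of the dominant chamber. So it is negative on some extremal ray of the
chamber. Thus $\mathcal F$ is visible from a point
$z=(\omega_p,0,0)$, $(0,\omega_p,0)$ or $(0,0,\omega_p)$.

Let $Q$ be the maximal parabolic omitting the $p$th simple root. Consider the
problem on $G/Q$ that has the point class $w_0w_Q$ in the slot where $z$
is nonzero, and $\id$ in the other two slots. It is tight. Its facet
$\mathcal F_0$ is visible from $z$, since $\langle\omega_p,x_p\rangle>0$.
Its lift has $c=1$ and an argument equal to $\id$, so it is dc-easy by
Lemma \ref{lem:id}. By Lemma \ref{lem:visible} and the statement displayed
above, the lifts for $\mathcal F$ and $\mathcal F_0$ are dc-equivalent.
\end{proof}

\section{The Schubert problems graph under stabilization}\label{sec:stable}

We first enlarge dc-equivalence to a relation $\approx$ on {\em all} of
$S_n^3$, with no condition on lengths. It is generated by the steps
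$$(u,v,w)\approx(us_k,v,w)\approx(u,vs_k,w)\approx(u,v,ws_k),
\qquad k\text{ free for }(u,v,w).$$
So a lone descent may be deleted as well as moved. Call a place
{\dfn locked} if at least two arguments descend there. No step can be taken
at a locked place.

Next we define a left inverse to stabilization. Let $b_i$ be the operator
on permutations that sorts the entries in positions $i,i+1$ into increasing
order. These operators are idempotent and satisfy the braid relations.
Given $t=(u,v,w)\in S_{n+1}^3$, put
$$p=w^{-1}(1),\qquad \Phi=b_n\circ\dots\circ b_{p+1}\circ b_p,$$
where $\Phi$ is the identity if $p=n+1$.
Define $\res t\in S_n^3$ by deleting the last entries of $\Phi u$ and $\Phi v$,
deleting the entry $1$ from $w$, and relabeling each of the three words
by $1,\dots,n$ in an order-preserving way. Clearly $\res(t^+)=t$.

\begin{Proposition}\label{prop:res}
If $t\approx t'$, then $\res t\approx\res t'$. Hence two problems whose $m$th
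stabilizations are dc-equivalent are related by $\approx$. In particular, a stably
dc-easy problem is related by $\approx$ to $(\id,\id,w_0)$.
\end{Proposition}

\begin{proof}
Let $k$ be free for $t=(u,v,w)$, and let $t'$ be obtained by multiplying one
argument by $s_k$. Since $w(p)=1$, we have $k\ne p-1$.

{\em Case $k\le p-2$.} Multiplication by $s_k$ commutes with $\Phi$ and with the
deletions. So $k$ is free for $\res t$, and $\res t'$ is one step from $\res t$.

{\em Case $k=p$.} We have $b_p(us_p)=u=b_p(u)$, and likewise for $v$.
Replacing $w$ by $ws_p$ only removes from $\Phi$ the factor $b_p$, which fixes
$u$ and $v$. So $\res t'=\res t$.

{\em Case $k>p$.} The braid relations give $b_{k-1}\circ\Phi=\Phi\circ b_k$.
Therefore
$$b_{k-1}(\Phi u)=\Phi u=b_{k-1}\big(\Phi(us_k)\big).$$
So $\Phi u$ ascends at $k-1$, and $\Phi(us_k)$ is either $\Phi u$ or
$(\Phi u)s_{k-1}$. The same holds for $v$. Deleting $1$ from $w$ turns its
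place $k$ into the place $k-1$. Hence $k-1$ is free for $\res t$,
and $\res t'$ is either equal to $\res t$ or one step from it.

The remaining statements follow by applying $\res$ repeatedly, since
$(\id,\id,w_0)^+=(\id,\id,w_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(a)]
The place $5$ is free for $(143256,216534,321645)$, and our problem is one of the
three triples obtained by adding a descent there. In all four of these triples,
$$v,w\text{ descend at }1\text{ and }4,\qquad u,w\text{ descend at }2,
\qquad u,v\text{ descend at }3.$$
So these four triples form an entire $\approx$-class. It does not contain
$(\id,\id,w_0)$, and Proposition \ref{prop:res} applies.

To compute $c$ we use standard properties of Schubert polynomials
\cite{M}. They multiply for permutations of disjoint intervals, a dominant
permutation gives the monomial of its code, and conjugation by $w_0$
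acts on cohomology by $x_i\mapsto-x_{7-i}$. This gives
\begin{align*}
S_{216543}&=x_1\cdot x_4x_5^2x_6^3,\qquad\qquad
S_{321645}=x_1^2x_2\cdot x_5x_6,\\
S_{143256}&=x_1^2x_2+x_1^2x_3+x_1x_2^2+x_1x_2x_3+x_2^2x_3.
\end{align*}
A monomial of degree $15$ has integral zero unless its exponent is a
rearrangement of $(5,4,3,2,1,0)$, in which case the integral is the sign of the
rearrangement. The product of the first two classes has exponent
$(3,1,0,1,3,4)$. Only the term $x_1^2x_2$ of the third class contributes. It gives
$(5,2,0,1,3,4)$, which is an even rearrangement. So $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(b)]
We have $\lambda_1\ge2$ and $\lambda_2\ge1$. Take $\mu\subset\lambda$ with two
fewer boxes. Choose $k\ge3$ and $n\ge k+3$ so that $\mu$ has at most $k-2$ rows
and at most $n-k-2$ columns. Let $\rho\in S_n$ have shape $\lambda$ and its descent
at $k$. Let $\rho_\mu\in S_{n-4}$ have shape $\mu$ and its descent at $k-2$.
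For $x\in S_{n-4}$, put
$$\hat x=\big(x(1)+2,\dots,x(k-2)+2,\ \ 2,\ 1,\ n,\ n-1,\ \
x(k-1)+2,\dots,x(n-4)+2\big).$$
Our problem is $t=(\widehat{\id},\ \rho,\ \widehat{w_0\rho_\mu})$.

Consider the triples that have at most one descent at $k$ and are obtained from $t$
by permuting, in each argument, the entries within the sets of positions
$\{1,\dots,k-2\}$, $\{k,k+1\}$ and $\{k+3,\dots,n\}$. These include $t$.
In any of them, the first and third arguments descend at $k-2$ and at $k+2$.
Moreover, any argument that ascends at $k$ descends at both $k-1$ and $k+1$.
For the first and third arguments this holds because $2>1$ and $n>n-1$. For
the second it holds because $\lambda_2\ge1$ gives $\rho(k-1)>\rho(k+1)$, and
$\lambda_1\ge2$ gives $\rho(k)>\rho(k+2)$.

So the places $k\pm1$ and $k\pm2$ are locked throughout this set of triples, and
the set is closed under $\approx$. It does not contain $(\id,\id,w_0)$, which
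has no locked place. Hence $t$ is not stably dc-easy.

Now we compute $c_t$. Write $R(x,y)$ for the Richardson variety of flags in
position at least $x$ and $y$ to two opposite flags $A$ and $C$.
Let $x,y\in S_{m-2}$ with $R(x,y)$ nonempty. Form $x^\sharp,y^\sharp\in S_m$ by
adding $1$ to every entry and then inserting $1,m$ in positions $j,j+1$.
This adds $m-2$ to each length.

We have $\CC^m=M\oplus E$, where $M=A_{m-1}\cap C_{m-1}$ and $E=A_1+C_1$.
A flag $F'\in R(x,y)$ in $M$ and a line $L\subset E$ determine the flag
$$F_i=F'_i\ \ (i<j),\qquad F_j=F'_{j-1}\oplus L,\qquad
F_i=F'_{i-2}\oplus E\ \ (i>j).$$
This embeds $R(x,y)\times\PP^1$ in $R(x^\sharp,y^\sharp)$. The two varieties are
irreducible of the same dimension, so they are equal.

Apply this with $j=k-1$ and then with $j=k$. We get
$$R(\widehat{\id},\widehat{w_0\rho_\mu})=R(\id,w_0\rho_\mu)\times\PP^1\times\PP^1,
\qquad F_k=F''_{k-2}\oplus L\oplus L',$$
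where $F''$ is the flag in the first factor.
This variety has dimension $|\mu|+2=|\lambda|$, so $t$ is a Schubert problem.
The class $S_\rho$ is the Schur function $s_\lambda$ of the Chern roots of
$F_k^*$. If $h,h'$ are the point classes of the two copies of $\PP^1$, then
$$c_t=\sum_\nu\int_{R(\id,w_0\rho_\mu)}s_\nu\big((F''_{k-2})^*\big)
\int_{\PP^1\times\PP^1}s_{\lambda/\nu}(h,h').$$
By duality of Schubert classes only $\nu=\mu$ contributes. So $c_t$ is the number of
standard tableaux of shape $\lambda/\mu$. This is $1$ if $\lambda/\mu$ is a
domino, and $2$ otherwise. Every partition other than a staircase has a
removable domino.
\end{proof}

For example, $\lambda=(2,2)$ and $\mu=(2)$ give $(3217645,1452367,3217654)$, which
has $c=1$.\footnote{Taking $\lambda=(2,1)$ gives $(321654,135246,321654)$,
with $c=2$. Its dc-equivalence class has three elements. It contains a
Grassmannian permutation but no Grassmannian problem, so the parenthetical remark
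in \cite[Fact 3]{K} needs amending.}

\begin{proof}[Proof of Theorem \ref{thm:stable}(c)]
Put $x=231645$, so that the rogue problem is $r=(x,x,xs_1s_3s_5)$.
Consider the $64$ triples obtained from $(x,x,x)$ by applying each of
$s_1,s_3,s_5$ to at most one argument. In each of them, any argument to which
$s_3$ has not been applied descends at $2$ and at $4$. So the places $2$ and $4$
are always locked, and these triples form the $\approx$-class of $r$.

Let $r'$ be the $m$th stabilization of $r$, let $n=6+m$, and let $t\approx r'$.
Let $p_1<\dots<p_6$ be the positions of the six largest entries in the third
argument of $t$. On $X_t$, for $i=2,4$, the subspace
$$E_i=F_j\cap C_6\qquad(p_i\le j<p_{i+1})$$
has dimension $i$ and does not depend on $j$. Let $Y_t$ be the closure of the image
of $X_t$ under the map $(F,A,B,C)\mapsto(E_2,E_4,A,B,C)$.

Suppose that $k$ is free for $t$. If $(k,k+1)=(p_i,p_{i+1})$, then the first and
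third cases in the proof of Proposition \ref{prop:res} show that $i$ is free
for $\res^m t$. Since $\res^m t\approx r$, this forces $i\ne2,4$. So both $E_2$
and $E_4$ can be computed using indices $j\ne k$. In other words, the map
$X_t\to Y_t$ factors through forgetting $F_k$. This has two consequences.

First, $Y_t$ is unchanged by a step at $k$. Indeed, adding a descent at $k$
only singles out one point on the $\PP^1$ of choices for $F_k$, so the two
varieties $X_t$ and $X_{t'}$ have the same image, up to closure, once $F_k$ is
forgotten. Hence $Y_t=Y_{r'}$ for every $t\approx r'$.

Second, if $t$ has a free place then $\dim Y_t<\dim X_t$, because the fibers of
forgetting $F_k$ are curves.

On $X_{r'}$ we have $F_2=E_2$, $F_4=E_4$, and $F_j=C_j$ for $j\ge6$. The third
argument of $r'$ descends at $1,3,5$, so each of $F_1,F_3,F_5$ is determined by
its neighbors and $C$. Therefore $\dim Y_{r'}=\dim X_{r'}=3\binom n2$. It follows
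that no Schubert problem $t\approx r'$ has a free place. Nor is $r'$ dc-easy,
by Proposition \ref{prop:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(d)]
Each of the two problems has one free place and one locked place, so it is alone
in its dc-equivalence class. Cycling at the places $2,1,2,1$ in turn gives
\begin{align*}
(123,123,231)&\to(123,132,213)\to(213,132,123)\\
&\to(213,123,132)\to(123,123,312).
\end{align*}
So on three consecutive positions where $u$ and $v$ both increase, we may exchange
the patterns $231$ and $312$ in $w$. Call this a shift. Now keep $u=12345$, and
record only $(v,w)$. A numbered arrow is a cycling at that place, and an arrow
marked $*$ is a shift.
\begin{align*}
(13245,45321)&\xrightarrow{3}(13425,45231)\xrightarrow{4}(13452,45213)
\xrightarrow{*}(13452,52413)\\
&\xrightarrow{*}(13452,54123)\xrightarrow{1}(31452,45123)
\xrightarrow{4}(31425,45132)\\
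&\xrightarrow{3}(31245,45312)\xrightarrow{*}(31245,45231)
\xrightarrow{*}(31245,43521).
\end{align*}
The two ends of this chain are the second stabilizations of the given problems.
\end{proof}

In spite of these examples, nearly all problems are dc-solvable.

\begin{Proposition}\label{prop:most}
Let $n\geq2$ and $N=\binom n2$. The fraction of $GL_n$ Schubert problems that are
not dc-trivial is at most $(3N+1)(7/8)^{\lfloor n/2\rfloor}$.
\end{Proposition}

\begin{proof}
Let $a_j$ be the number of triples of total length $j$. These are the coefficients
of $\prod_{i=1}^n(1+q+\dots+q^{i-1})^3$, so they are log-concave and symmetric about
$3N/2$. Put $q=a_N/a_{N+1}\le1$, and choose a random triple with probability
proportional to $q^{\text{total length}}$. The total length $N$ is a most likely
one, so it has probability at least $1/(3N+1)$.

The ascents of the three arguments at the places $1,3,5,\dots$ are independent,
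and each has probability $1/(1+q)\ge1/2$. So with probability at most
$(7/8)^{\lfloor n/2\rfloor}$ none of these places is free. Now condition on
the total length being $N$.
\end{proof}

\section{Syntheticity, and remaining questions}\label{sec:synth}

Theorem \ref{thm:synth} is proved by Galois descent, as Knutson suggested it might
be. The other ingredient is the classical coordinatization of von Staudt
(see \cite[Part II]{vN}).

\begin{Lemma}\label{lem:staudt}
Let $n\ge3$, and let $\Lambda$ be a set of subspaces of $\CC^n$ that is closed under
$+$ and $\cap$. Suppose that it contains the lines
$\langle e_1\rangle,\dots,\langle e_n\rangle$ and $\langle e_1+\dots+e_n\rangle$.
Then there is a subfield $K\subseteq\CC$ such that $\Lambda$ consists exactly of
the subspaces defined over $K$.
\end{Lemma}

\begin{proof}
By von Staudt's constructions of sums, products and inverses, the set
$K=\{x:\langle e_i+xe_j\rangle\in\Lambda\}$ is a subfield that does not depend on
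the choice of $i\ne j$.

The line $\langle e_i+\sum_{j\ne i}x_je_j\rangle$ and the collection of lines
$\langle e_i+x_je_j\rangle$ can be obtained from each other by sums and
intersections, using the coordinate subspaces. So the first line is in $\Lambda$ if
and only if all the $x_j$ are in $K$. Finally, a subspace is the sum of the lines
spanned by its reduced row echelon basis, and each of these lines is its
intersection with a coordinate subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:synth}]
Suppose $c_t=1$. If $n\le2$, the solution is one of the given flags, so let $n\ge3$.
Choose flags $A,B,C$ whose coordinates are algebraically independent over
$\mathbb Q$. Let $F$ be the unique solution, and let $\Lambda$ be the lattice
generated by the subspaces of $A,B,C$. There is a basis with
$$A_i\cap B_{n+1-i}=\langle e_i\rangle,\qquad C_1=\langle e_1+\dots+e_n\rangle.$$
In this basis, Lemma \ref{lem:staudt} says that $\Lambda$ consists of the
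subspaces defined over a field $K$.

Every automorphism of $\CC$ over $K$ fixes $A,B,C$, and so by uniqueness it fixes
$F$. Hence $F$ is defined over $K$, and each $F_i$ is a lattice word in $A,B,C$.
The triples of flags for which these words give a solution form a constructible set
defined over $\mathbb Q$. This set contains our generic point, so it contains
a dense open set.

Conversely, suppose that lattice words give a solution for generic $(A,B,C)$.
They define a constructible subset of $X_t$ having exactly one point over each
generic $(A,B,C)$. This subset has dimension $3\binom n2$, so it is dense in the
irreducible variety $X_t$. Its complement has smaller dimension, and therefore
misses the generic fiber. So $c_t=1$.
\end{proof}

The proof also shows that, for generic flags, {\em every} solution lies in the lattice
(Knutson's ``full syntheticity'') if and only if $c\le1$. So for problems with
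$c\neq0$ we have
$$\text{stably dc-easy}\ \Longrightarrow\ c=1
\iff\text{partially synthetic}\iff\text{fully synthetic},$$
and the first implication cannot be reversed.

We have not settled the following.

{\em Question.} Can stabilization join two dc-equivalence classes with $c\ne0$?
The classes in Theorem \ref{thm:stable}(d) have $c=0$. By
Proposition \ref{prop:res}, two such classes would have to be related by $\approx$.

{\em Question.} If one argument is Grassmannian of staircase shape, does $c=1$
imply dc-easiness? Theorems \ref{thm:pieri} and \ref{thm:stable}(b) decide this for
every other shape, and for the shape $(1)$.

\end{document}
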